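\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Hess}{\mathrm{Hess}}
\newcommand{\Div}{\mathrm{div}}
\newcommand{\dL}{\mathcal{L}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}

\title{\textsc{Parabolic frequency on Ricci flows\\ without curvature bounds}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper proves a monotonicity formula for the parabolic frequency on an arbitrary closed Ricci flow. No curvature bound is assumed, the correction term is determined by Perelman's entropy, and the constants do not depend on the dimension. The paper also finds the sharp exponent governing how much entropy a solution of large frequency $\Lambda$ can tolerate. If the entropy changes by at most $e^{-(4+\eta)\Lambda}$ over subexponentially many scales, then the frequency stays comparable to $\Lambda$. In every dimension $n\geq3$, a change of at most $e^{-(4-\eta)\Lambda}$ can raise it to $e^{c\sqrt\Lambda}$.
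\end{abstract}

\section{Introduction}

The frequency of a solution of an elliptic or parabolic equation measures its order of growth at a given scale. Almgren \cite{A} showed that it is monotone for harmonic functions on $\R^n$, and Garofalo--Lin \cite{GL} showed that on a manifold it is monotone up to a factor controlled by the metric. The parabolic theory is due to Poon \cite{Po}. Colding--Minicozzi \cite{CM1} treated drift heat equations and shrinking Ricci solitons.

Let $(M^n,g(t))$, $t\in[a,t_1]$, be a Ricci flow on a closed connected manifold, and let $\tau=t_1-t$. Let $K=(4\pi\tau)^{-n/2}e^{-f}$ be the conjugate heat kernel based at a point $(x_1,t_1)$, and set $d\nu=K\,dV$. Throughout, $u$ is a nonconstant smooth solution of the heat equation on $M\times[a,b]$, where $b<t_1$. Its \emph{frequency} is
\begin{equation}
N(t)=\frac{\tau\|\nabla u\|^2_{L^2(d\nu)}}{\|u\|^2_{L^2(d\nu)}}.
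\end{equation}
Baldauf--Kim \cite{BK} proved that if $\Ric_f:=\Ric+\Hess_f\leq\frac{\kappa(t)}{2\tau}g$, then $U=-e^{\int\frac{1-\kappa}{\tau}}N$ is nondecreasing; equivalently, $\tau N'\leq(\kappa-1)N$.

The function $\kappa$ is a pointwise bound on two derivatives of the heat kernel, and no useful bound for it is available on a general flow near a singularity. Li--Li--Xu \cite{LLX} obtained variants under bounds on the Ricci curvature. Li--Zhang \cite{LZ} computed an explicit $\kappa$ for flows with bounded nonnegative complex sectional curvature. Without curvature bounds, Hallgren \cite[Lemma 6.1]{Ha} combined the frequency with hypercontractivity to study solutions whose frequency is close to that of a linear function. Almost linear solutions have also been controlled through the entropy by Gianniotis \cite{Gi} on Type I flows, and by Fang--Li \cite{FL2} and Li \cite{Li} on noncollapsed flows.

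This paper treats all frequencies on all closed flows. Write $\dL_f=\Delta-\nabla_{\nabla f}$ for the drift Laplacian. For $\kappa\in\R$ and $1<p<\infty$, let $\eps_{p,\kappa}(t)$ be the $L^p(d\nu)$ norm of the positive part of the largest eigenvalue of $\tau\Ric_f-\frac\kappa2g$.

\begin{theorem}[Frequency inequality]\label{thm:main}
At each time, for every $\kappa\in\R$ and $1<p<\infty$,
\begin{equation}\label{eq:main}
\tau N'\leq\left(\kappa-1+2\Big(\frac{p+1}{p-1}\Big)^{4N-\kappa}\eps_{p,\kappa}\right)N.
\end{equation}
Equality holds only if $\dL_fu=-\frac N\tau u$.
\end{theorem}

The hypothesis of \cite{BK} is that $\eps_{p,\kappa}=0$, and in that case \eqref{eq:main} is their theorem. The gain is that $\eps_{2,1}$ is controlled on every Ricci flow. Indeed, Perelman's entropy $\W(t)=\int_M(\tau(|\nabla f|^2+R)+f-n)\,d\nu$ satisfies $\W'=2\tau\|\Ric_f-\frac g{2\tau}\|_{L^2(d\nu)}^2$ \cite{Pe}. Define
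\begin{equation}\label{eq:E}
E(t)=\int_a^t\sqrt{\frac{\W'}{2\tau}}\,dt'
\;\leq\;\left(\frac12\big(\W(t)-\W(a)\big)\log\frac{\tau(a)}{\tau(t)}\right)^{1/2}.
\end{equation}

\begin{corollary}[Frequency monotonicity]\label{cor:mono}
On every closed Ricci flow, the quantity
\[
e^{-6N(t)}+E(t)
\]
is nondecreasing. In particular, if $E(b)<e^{-6N(a)}$, then $N\leq\bar N:=-\frac16\log(e^{-6N(a)}-E(b))$ on $[a,b]$, and
\[
\int_Mu^2\,d\nu\,\Big|_{t=b}\geq\Big(\frac{\tau(b)}{\tau(a)}\Big)^{2\bar N}\int_Mu^2\,d\nu\,\Big|_{t=a}.
\]
\end{corollary}

The monotonicity passes to smooth limits of conjugate heat kernels, so it also holds for kernels based at a singular time. Thus $N$ has a limit in $[0,\infty]$ at any singular point where $E$ stays bounded. At cylindrical singularities, the boundedness of $E$ follows from the \L ojasiewicz inequality of Fang--Li \cite{FL1}.

Corollary \ref{cor:mono} bounds the frequency only when the change in entropy is exponentially small in $N(a)$. By analogy with \cite{GL}, one might expect instead a bound $N(b)\leq C(1+N(a))$, with $C$ depending only on $n$ and a lower bound for $\W$. The next two theorems show that this is false, and they identify the exact exponential rate that is required.

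\begin{theorem}[Entropy threshold]\label{thm:threshold}
For each $\eta\in(0,1)$ there are $c,C>0$, depending only on $\eta$, with the following property. Let $\Lambda\geq C$ and $N(a)\leq\Lambda$. Suppose that either
\begin{enumerate}
\item[(i)] $\W(b)-\W(a)\leq e^{-(4+\eta)\Lambda}$ and $\log\frac{\tau(a)}{\tau(b)}\leq e^{c\Lambda}$, or
\item[(ii)] $E(b)\leq9^{-(1+\eta)\Lambda}$.
\end{enumerate}
Then $N\leq C\Lambda$ on $[a,b]$, and $N(t)\leq(1+\eta)\Lambda$ whenever $\log\frac{\tau(a)}{\tau(t)}\geq\frac C\Lambda$.
\end{theorem}

\begin{theorem}[Sharpness]\label{thm:example}
For each $n\geq3$ and $\eta\in(0,1)$ there is $c>0$ such that, for all large $\Lambda$, there are a Ricci flow on $S^1\times S^{n-1}$, a base point, and a solution $u$ with
\[
\W(a)\geq-C(n),\qquad\W(b)-\W(a)\leq e^{-(4-\eta)\Lambda},\qquad\log\frac{\tau(a)}{\tau(b)}\leq\sqrt\Lambda,
\]
for which $N(a)\leq\Lambda$ and $N(b)\geq e^{c\sqrt\Lambda}$.
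\end{theorem}

So the constant $4$ in (i) is optimal. Moreover, no polynomial in $N(a)$ bounds $N(b)$ uniformly on noncollapsed flows, and the correction factor of \cite{BK} cannot be bounded in terms of the entropy.

By \eqref{eq:E}, the same examples show that the exponent $6$ in Corollary \ref{cor:mono} cannot be lowered below $2$, and that the base $9$ in (ii) cannot be lowered below $e^2\approx7.39$. The best values of these two constants are not determined here. It also remains open whether $N(b)$ is bounded by some function of $n$, $\W(a)$ and $N(a)$.

Section \ref{sec:mono} contains the proofs of Theorem \ref{thm:main} and Corollary \ref{cor:mono}. Theorem \ref{thm:threshold} is proved in Section \ref{sec:threshold}, and the examples are constructed in Appendix \ref{sec:example}.

\section{The monotonicity formula}\label{sec:mono}

All norms and inner products are taken with respect to the probability measure $d\nu$, and $\|\cdot\|=\|\cdot\|_2$. Let $\square=\partial_t-\Delta$ and $s=\log\frac{\tau(a)}{\tau}$. A dot denotes $\frac d{ds}=\tau\frac d{dt}$. Set
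\[
I=\|u\|^2,\qquad D=\tau\|\nabla u\|^2,\qquad\eps=\big\|\tau\Ric_f-\tfrac12g\big\|,
\]
so that $N=D/I$ and $\dot E=\eps$. By backwards uniqueness \cite{BK}, $I$ and $D$ are positive.

Every smooth function $F$ satisfies $\frac d{dt}\int F\,d\nu=\int\square F\,d\nu$. Since $\square u^2=-2|\nabla u|^2$ and $\square|\nabla u|^2=-2|\Hess_u|^2$, it follows that
\begin{equation}\label{eq:derivs}
\dot I=-2D,\qquad\dot D=-D-2\tau^2\|\Hess_u\|^2,\qquad
\dot N=2N^2-N-\frac{2\tau^2\|\Hess_u\|^2}{I}.
\end{equation}
In particular, $I$ and $D$ are nonincreasing and $\dot N\leq2N^2$; compare \cite{CM2}.

The main input is the logarithmic Sobolev inequality of Hein--Naber \cite[Theorem 1.10]{HN}:
\begin{equation}\label{eq:LSI}
\int_M\phi^2\log\frac{\phi^2}{\|\phi\|^2}\,d\nu\leq4\tau\|\nabla\phi\|^2.
\end{equation}
By Gross's theorem \cite{Gr}, it implies at each fixed time that $\|e^{r\dL_f}\phi\|_q\leq\|\phi\|$ for $q>2$ and $r=\tau\log(q-1)$.

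The operator $\dL_f$ also acts on vector fields, with $\Delta$ the connection Laplacian. It is self-adjoint with discrete spectrum, and $-\langle\dL_fX,X\rangle=\|\nabla X\|^2$.

\begin{lemma}\label{lem:hyper}
If $X$ is a sum of eigenfields of $-\dL_f$ with eigenvalues at most $\lambda$, then $\|X\|_q\leq(q-1)^{\tau\lambda}\|X\|$ for every $q>2$.
\end{lemma}

\begin{proof}
Let $r=\tau\log(q-1)$, and write $X=e^{r\dL_f}Z$ with $\|Z\|\leq e^{r\lambda}\|X\|$. Kato's inequality and the maximum principle give $|X|\leq e^{r\dL_f}|Z|$. Hence $\|X\|_q\leq\|Z\|$.
\end{proof}

The proof in \cite{BK} applies the Bochner formula to $\nabla u$. This produces the term $\int\Ric_f(\nabla u,\nabla u)\,d\nu$, which cannot be estimated by $\eps$ without an $L^4$ bound on $\nabla u$. The next lemma allows $\nabla u$ to be replaced in this term by any other vector field. Write $\Div_fX=\Div X-\langle\nabla f,X\rangle$.

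\begin{lemma}\label{lem:test}
At a time when $\tau=1$, every Lipschitz vector field $X$ satisfies
\begin{align*}
\frac I2(\dot N+N)+\|Nu+\Div_fX\|^2
&\leq2N\langle\nabla u,\nabla u-X\rangle+\|\nabla X\|^2-\|\Hess_u\|^2\\
&\qquad+\int_M\Ric_f(X,X)\,d\nu.
\end{align*}
\end{lemma}

\begin{proof}
By approximation, assume that $X$ is smooth. Commuting derivatives gives
\[
\nabla_i\Div_fX=(\nabla_j-\nabla_jf)\nabla_iX_j-(\Ric_f)_{ij}X_j.
\]
Pairing with $X$ and integrating by parts yields
\[
\|\Div_fX\|^2=\int_M\big(\nabla_iX_j\nabla_jX_i+\Ric_f(X,X)\big)\,d\nu
\leq\|\nabla X\|^2+\int_M\Ric_f(X,X)\,d\nu.
\]
Another integration by parts gives
\[
\|Nu+\Div_fX\|^2=ND-2N\langle\nabla u,X\rangle+\|\Div_fX\|^2.
\]
Finally, $\frac I2(\dot N+N)=ND-\|\Hess_u\|^2$ by \eqref{eq:derivs}. Adding the last two identities proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The statement is invariant under parabolic scaling, so assume that $\tau=1$ at the given time. Let $q=\frac{2p}{p-1}$, so that $q-1=\frac{p+1}{p-1}$. Decompose $\nabla u=X+Y$, where $X$ is the orthogonal projection onto the eigenfields of $-\dL_f$ with eigenvalues at most $2N-\frac\kappa2$. Then
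\[
\langle\nabla u,Y\rangle=\|Y\|^2,\qquad
\|\Hess_u\|^2-\|\nabla X\|^2=\|\nabla Y\|^2\geq\Big(2N-\frac\kappa2\Big)\|Y\|^2,
\]
and the last inequality is strict unless $Y=0$. H\"older's inequality and Lemma \ref{lem:hyper} give
\[
\int_M\Ric_f(X,X)\,d\nu\leq\frac\kappa2\|X\|^2+\eps_{p,\kappa}\|X\|_q^2
\leq\frac\kappa2\|X\|^2+\eps_{p,\kappa}(q-1)^{4N-\kappa}D.
\]
Since $\|X\|^2+\|Y\|^2=D$, Lemma \ref{lem:test} becomes
\[
\frac I2(\dot N+N)+\|Nu+\Div_fX\|^2\leq\frac\kappa2D+\eps_{p,\kappa}(q-1)^{4N-\kappa}D.
\]
Multiplying by $2/I$ proves \eqref{eq:main}. Equality forces $Y=0$ and $Nu+\Div_fX=0$, that is, $\dL_fu=-Nu$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mono}]
Take $p=2$ and $\kappa=1$. Since $\eps_{2,1}\leq\eps$, Theorem \ref{thm:main} gives $\dot N\leq\frac23N\,81^N\eps$. Therefore
\[
\frac d{ds}e^{-6N}\geq-4Ne^{-(6-\log81)N}\eps\geq-\frac{4\eps}{e(6-\log81)}\geq-\dot E.
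\]
The bound on $N$ follows at once. The last assertion follows by integrating $\frac d{ds}\log I=-2N$.
\end{proof}

\section{The entropy threshold}\label{sec:threshold}

To reach the sharp exponent, the spectral projection is replaced by a pointwise truncation. In this section $I$, $D$ and $N$ are regarded as functions of $s\in[0,T]$, where $T=\log\frac{\tau(a)}{\tau(b)}$.

\begin{lemma}\label{lem:trunc}
For $Q>0$, let $\theta=\|\nabla u\|^{-2}\int_{\{|\nabla u|>Q\|\nabla u\|\}}|\nabla u|^2\,d\nu$. Then
\begin{equation}\label{eq:trunc}
\dot N\leq4\theta N^2+2Q\eps N.
\end{equation}
Also, $\dot N\leq2\eps N\|\nabla u\|_4^2/\|\nabla u\|^2$.
\end{lemma}

\begin{proof}
Scale so that $\tau=1$. In each tangent space, let $X$ be the nearest point projection of $\nabla u$ to the ball of radius $Q\sqrt D$. This projection is $1$-Lipschitz and commutes with parallel transport, so $|\nabla X|\leq|\Hess_u|$ almost everywhere. Moreover,
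\[
\langle\nabla u,\nabla u-X\rangle\leq\theta D,\qquad
\int_M\Ric_f(X,X)\,d\nu\leq\frac D2+\eps\|X\|_\infty\|X\|\leq\frac D2+Q\eps D.
\]
Lemma \ref{lem:test} now gives \eqref{eq:trunc}. For the second assertion, take $X=\nabla u$ instead.
\end{proof}

The tail $\theta$ will be estimated by Bamler's hypercontractivity theorem \cite[Theorem 12.1]{Ba}. It states that if $F\geq0$ and $\square F\leq0$, then the $L^q(d\nu)$ norm of $F$ at $s$ is at most its $L^2(d\nu)$ norm at $s-h$, where $q=1+e^h$. Apply it to the subsolutions $(|\nabla u|^2+\delta)^{1/2}$ and let $\delta\to0$. Since $\tau$ is decreasing, this gives
\begin{equation}\label{eq:history}
\frac{\|\nabla u\|_q^2}{\|\nabla u\|^2}(s)\leq\frac{D(s-h)}{D(s)},\qquad q=1+e^h,\quad0<h\leq s.
\end{equation}

Now assume the hypotheses of Theorem \ref{thm:threshold}, and normalize $I(0)=1$. Set $\sigma=\eta/20$ and $c=\sigma^2/4$, and fix $H$ so large that
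\begin{equation}\label{eq:H}
16\sigma^{-3}e^{-\sigma^2H/2}\leq\sigma/2.
\end{equation}
Below, $\Lambda$ is large depending on $\eta$, and $o(1)$ tends to zero as $\Lambda\to\infty$ at a rate depending only on $\eta$. By \eqref{eq:E}, each of (i) and (ii) implies
\begin{equation}\label{eq:Esmall}
\int_0^T\eps\,ds=E(b)\leq e^{-(2+9\sigma)\Lambda}.
\end{equation}

Inequality \eqref{eq:history} is useful only after some time has passed. The initial interval is handled by showing that a definite part of $u$ is pointwise bounded.

\begin{lemma}\label{lem:initial}
For $0\leq s\leq\min(T,H/\Lambda)$, one has $I(s)\geq\sigma e^{-2\Lambda s}$.
\end{lemma}

\begin{proof}
Let $u_0$ be the initial value of $u$. Among the numbers $\Lambda^je^{(2+4\sigma)\Lambda}$, with integers $0\leq j<\sqrt\Lambda$, there is one, denoted $\ell$, such that
\begin{equation}\label{eq:shell}
\int_{\{\ell<|u_0|\leq\Lambda\ell\}}u_0^2\,d\nu\leq\Lambda^{-1/2}.
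\end{equation}
Note that $\ell\leq e^{(2+5\sigma)\Lambda}$. Define Lipschitz functions
\[
v_0=\operatorname{sgn}(u_0)\min\big(|u_0|,(2\ell-|u_0|)_+\big),\qquad y=(|u_0|-2\ell)_+.
\]
Then $|\nabla v_0|^2+|\nabla y|^2=|\nabla u_0|^2$ almost everywhere. Put $m=\|v_0\|^2\leq1$. Since $v_0=u_0$ where $|u_0|\leq\ell$, and $y\geq(1-2/\Lambda)|u_0|$ where $|u_0|>\Lambda\ell$, \eqref{eq:shell} gives $\|y\|^2\geq1-m-o(1)$.

The set $\{y\neq0\}$ has measure at most $\ell^{-2}$. By \eqref{eq:LSI} and Jensen's inequality,
\[
\tau\|\nabla y\|^2\geq\tfrac12(\log\ell)\|y\|^2\geq(1+2\sigma)\Lambda\|y\|^2.
\]
Subtracting this from $D(0)\leq\Lambda$ gives
\begin{equation}\label{eq:v0}
0\leq\tau\|\nabla v_0\|^2\leq\Lambda\big(m-2\sigma(1-m)+o(1)\big).
\end{equation}
Let $v$ solve the heat equation with initial value $v_0$, and let $I_v,D_v,N_v$ be the associated quantities. By \eqref{eq:v0}, $I_v(0)=m\geq\frac32\sigma$ and $N_v(0)\leq(1+o(1))\Lambda$. Also $D_v\leq D_v(0)\leq\Lambda$.

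The next step is to show that, on the interval in the statement,
\begin{equation}\label{eq:Iv}
I_v(s)\geq\big(\tfrac32\sigma-o(1)\big)e^{-2\Lambda s}.
\end{equation}
This is clear if $v$ is constant, so assume it is not. For $s\leq\Lambda^{-2}$, the inequality $\dot N_v\leq2N_v^2$ gives $N_v\leq(1+o(1))\Lambda$. The function $v^2+2(t-a)|\nabla v|^2$ is a subsolution, $|v_0|\leq\ell$, and $t-a\geq\tau s$. Hence $\tau|\nabla v|^2\leq\Lambda^2\ell^2$ for $s\geq\Lambda^{-2}$. For such $s$, apply \eqref{eq:trunc} to $v$ with $Q=\Lambda\ell/\sqrt{D_v}$. Then $\theta=0$, and so
\[
\dot N_v\leq2\Lambda^{3/2}\ell\,\eps/I_v.
\]
By \eqref{eq:Esmall}, $\Lambda^{3/2}\ell E(b)=o(1)$. Thus, as long as $I_v\geq\sigma e^{-2H}$, one has $N_v\leq(1+o(1))\Lambda$, and \eqref{eq:Iv} follows by integration. Since \eqref{eq:Iv} implies $I_v>\sigma e^{-2H}$, it holds on the whole interval by continuity.

It remains to compare $u$ with $v$. The difference $u_0-v_0$ vanishes where $|u_0|\leq\ell$. Its part on $\{\ell<|u_0|\leq\Lambda\ell\}$ has $L^2$ norm at most $\Lambda^{-1/4}$. Its part on $\{|u_0|>\Lambda\ell\}$ has $L^1$ norm at most $(\Lambda\ell)^{-1}$. The heat flow does not increase the $L^1(d\nu)$ or $L^2(d\nu)$ norm, while $\|v\|\leq1$ and $|v|\leq\ell$. Therefore
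\[
|\langle u-v,v\rangle|\leq\Lambda^{-1/4}+\Lambda^{-1}
\]
at all times. So $I\geq I_v+2\langle u-v,v\rangle\geq I_v-o(1)$, and \eqref{eq:Iv} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
Since $D\leq\Lambda$, Lemma \ref{lem:initial} gives $N\leq\sigma^{-1}e^{2H}\Lambda$ for $s\leq H/\Lambda$. It therefore suffices to assume $T\geq H/\Lambda$ and to prove that $N\leq\Lambda':=(1+2\sigma)\Lambda$ on $[H/\Lambda,T]$.

There is $s_0\in[\frac{\sigma H}{2\Lambda},\frac H\Lambda]$ with $N(s_0)\leq(1+\sigma)\Lambda$. Otherwise \eqref{eq:H} would give
\[
I(H/\Lambda)\leq e^{-2(1+\sigma)(1-\sigma/2)H}\leq e^{-2H-\sigma H/2}<\sigma e^{-2H},
\]
contradicting Lemma \ref{lem:initial}. Let $[s_0,s_1]\subset[0,T]$ be the maximal interval starting at $s_0$ on which $N\leq\Lambda'$.

Consider $s\in[s_0,s_1]$ with $N(s)\geq\Lambda$. Then
\begin{equation}\label{eq:Dratio}
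D(s-h)\leq\sigma^{-1}e^{2\Lambda'h}D(s)\qquad\text{if }h=s\text{ or }0<h\leq s-s_0.
\end{equation}
For $h=s$, this holds because $D(0)\leq\Lambda$ and $D(s)\geq\Lambda I(s)\geq\Lambda\sigma e^{-2\Lambda's}$. For $h\leq s-s_0$, it holds because $D(s-h)\leq\Lambda'e^{2\Lambda'h}I(s)\leq2e^{2\Lambda'h}D(s)$.

Take $h=s$ if $s\leq\sigma$, and $h=\sigma/2$ otherwise. Then \eqref{eq:Dratio} applies, and $q=1+e^h$ lies in $[2+h,2+2\sigma]$. With $Q=e^{(2+8\sigma)\Lambda}$, Chebyshev's inequality and \eqref{eq:history} give
\[
\theta\leq Q^{2-q}\Big(\frac{D(s-h)}{D(s)}\Big)^{q/2}
\leq\sigma^{-2}e^{-(2+8\sigma)\Lambda h+(2+2\sigma)(1+2\sigma)\Lambda h}
\leq\sigma^{-2}e^{-\sigma\Lambda h}.
\]
Hence, at all points of $[s_0,s_1]$ where $N\geq\Lambda$, \eqref{eq:trunc} yields
\begin{equation}\label{eq:Ndot}
\dot N\leq16\sigma^{-2}\Lambda^2\big(e^{-\sigma\Lambda s}+e^{-\sigma^2\Lambda/2}\big)+4\Lambda Q\eps.
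\end{equation}

In case (i), integrate the right side over $[s_0,T]$. The first term contributes at most $\sigma\Lambda/2$, by \eqref{eq:H}. The second contributes $o(1)$, since $T\leq e^{\sigma^2\Lambda/4}$. The third contributes $o(1)$, by \eqref{eq:Esmall}.

In case (ii), use \eqref{eq:Ndot} only for $s\leq2$, where the same estimates apply. For $s\geq2$, use \eqref{eq:history} and \eqref{eq:Dratio} with $h=\log3$ and $q=4$. The second assertion of Lemma \ref{lem:trunc} then gives $\dot N\leq4\sigma^{-1}\Lambda\,9^{\Lambda'}\eps$, and the integral of this bound is $o(1)$.

In both cases, $N\leq(1+\frac32\sigma)\Lambda+o(1)<\Lambda'$ on $[s_0,s_1]$. Therefore $s_1=T$.
\end{proof}

\appendix
\section{The flared cylinder}\label{sec:example}

This appendix proves Theorem \ref{thm:example}. The initial metric is a round cylinder for a distance of about $4\sqrt\Lambda$ from the base point, and then it widens exponentially. The wide part has $\nu$-measure about $e^{-4\Lambda}$, so it barely affects the entropy. A spherical harmonic of very high degree costs little frequency there, but it decays very quickly on the neck.

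\subsection{The flow}

Let $m=n-1$, and let $g_S$ be the round metric on $S^m$ with $\Ric=\frac12g_S$. Let $V$ be its volume, and let $\Theta=\log V-\frac m2\log(4\pi e)$ be its entropy. Set $\sigma=\eta/20$, and fix $\alpha\in(0,1)$ so small that
\[
\int_0^1e^{-2m\alpha^2/(1-t)}\,dt>1-\sigma^2/8.
\]
For large $\Lambda$, put
\[
\beta=\sqrt{\Lambda-2},\qquad\rho=\frac{4\beta}{1+2\sigma},\qquad\zeta=e^{-\rho^2/4},\qquad a=0,\qquad t_1=1-\zeta.
\]
Let $M=(\R/8\rho\Z)\times S^m$ and $d(x)=\operatorname{dist}(x,8\rho\Z)$. Choose a smooth even function $w_0$ on the circle with
\[
|w_0'|\leq\alpha,\qquad\max\big(0,\alpha(d-\rho)-1\big)\leq w_0\leq\alpha(d-\rho)_+,
\]
and let $g(0)=dx^2+e^{2w_0}g_S$.

The Ricci flow keeps the form $dr^2+e^{2w}g_S$, where $r$ is arclength, and it keeps the symmetry $x\mapsto-x$. The warped product equations (see \cite{AK}) are $\square w=-\frac12e^{-2w}$ and $[\partial_t,\partial_r]=-m(w_{rr}+w_r^2)\partial_r$. Consequently, for functions $F(x,t)$,
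\begin{equation}\label{eq:comm}
\square F_r=(\square F)_r-mw_r^2F_r.
\end{equation}
It follows that
\begin{gather*}
\square e^{2w}=-1-4e^{2w}w_r^2,\qquad\square w_r=(e^{-2w}-mw_r^2)w_r,\\
\square w_{rr}=(e^{-2w}-4mw_r^2)w_{rr}-2e^{-2w}w_r^2.
\end{gather*}
The maximum principle gives, in turn, $e^{2w}\geq1-t$, then $|w_r|\leq\alpha/(1-t)$, and then a bound for $w_{rr}$ up to any time less than $1$. These quantities control the curvature, so the flow exists on $[0,1)$. Take $x_1\in\{x=0\}$, and write $\nu_t$ for $\nu$ at time $t$.

Let $\tilde\nu_t$ be the conjugate heat kernel measure on the cover $\R\times S^m$, based at a lift of $(x_1,t_1)$ with $x=0$. It projects to $\nu_t$. The cover has bounded geometry, so $\tilde\nu_t$ has Gaussian decay and may be integrated against functions of exponential growth.

Let $z$ solve $\square z=0$ on the cover, with $z(\cdot,0)=x$ and $z-x$ periodic. It is odd in $x$. By \eqref{eq:comm} and the maximum principle, $e^{-m\alpha^2/(1-t)}\leq z_r\leq1$. Since $\square e^{\lambda z}=-\lambda^2z_r^2e^{\lambda z}$ and $z(x_1,t_1)=0$, the choice of $\alpha$ gives, for large $\Lambda$ and all $\lambda\in\R$,
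\begin{equation}\label{eq:mgf}
\int e^{\lambda z}\,d\tilde\nu_t\leq e^{\lambda^2\tau},\qquad
\int e^{\lambda x}\,d\tilde\nu_0\geq e^{(1-\sigma^2/8)\lambda^2}.
\end{equation}
Since $d\leq|x|$, it follows that $\int e^{\lambda d}\,d\nu_0\leq2e^{\lambda^2}$ for $\lambda\geq0$. In particular,
\begin{equation}\label{eq:tail}
\nu_0(d\geq\rho)\leq\int_{\{d\geq\rho\}}e^{\rho(d-\rho)/2}\,d\nu_0\leq2\zeta.
\end{equation}

\subsection{The entropy}

\begin{lemma}\label{lem:entropy}
For $0\leq t<t_1$, one has $\Theta-(10+2m)\zeta\leq\W(t)\leq\Theta+2m\zeta/\tau$.
\end{lemma}

\begin{proof}
For the upper bound, let $r$ be the signed distance from $\{x=0\}$ on the cover. The function $\square r$ is odd, and $(\square r)_r=mw_r^2\geq0$ by \eqref{eq:comm}. Hence $\square r^2=2r\,\square r-2\geq-2$, and so $\int r^2\,d\tilde\nu_t\leq2\tau$.

Let $\bar r\leq|r|$ be the distance from $\{x=0\}$ in $M$. The density
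\[
G=V^{-1}(4\pi\tau)^{-1/2}e^{-\bar r^2/4\tau-mw}
\]
has total mass at most $1$ on $M$. Jensen's inequality therefore gives $-\int\log K\,d\nu\leq-\int\log G\,d\nu$. The entropy $\W$ is at most the Nash entropy $\int f\,d\nu-\frac n2$ \cite[Proposition 5.2]{Ba}. Thus
\[
\W(t)\leq\Theta+\frac m2\int\log\frac{e^{2w}}\tau\,d\nu_t.
\]
By \eqref{eq:tail}, $\int e^{2w_0}\,d\nu_0\leq1+2\zeta$. Since $\square e^{2w}\leq-1$, this gives $\int e^{2w}\,d\nu_t\leq\tau+3\zeta$. A second use of Jensen's inequality proves the upper bound.

By monotonicity, the lower bound need only be proved at $t=0$, where $\tau\leq1$. Write $d\nu_0=P\,dx\,dV_{g_S}$, so that $P=Ke^{mw_0}$, and let $\bar P(x)=\int_{S^m}P\,dV_{g_S}$. The scalar curvature of $g(0)$ is that of the fiber plus $-2mw_0''-m(m+1)w_0'^2$. Integration by parts and the Cauchy--Schwarz inequality give
\begin{align*}
\int\big((\partial_x\log K)^2-2mw_0''-m(m+1)w_0'^2\big)\,d\nu_0
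&=\int\big((\partial_x\log P)^2-mw_0'^2\big)\,d\nu_0\\
&\geq\int\frac{\bar P'^2}{\bar P}\,dx-2m\zeta.
\end{align*}
The last step also uses \eqref{eq:tail} and the fact that $w_0'=0$ where $d\leq\rho$.

Let $\W_x$ be the entropy, at scale $\tau$, of the probability density $K/\bar P$ on the fiber over $x$. With $\xi=\sqrt{\bar P}$, let
\[
\W_1=\int(4\tau\xi'^2-\xi^2\log\xi^2)\,dx-\tfrac12\log(4\pi\tau)-1.
\]
The preceding inequality says that $\W(0)\geq\W_1+\int\W_x\bar P\,dx-2m\zeta$. On a shrinking soliton, the entropy of any probability density at any scale is at least the entropy of the soliton \cite[Theorem 1.1]{LW}. Each fiber is a round sphere, so $\W_x\geq\Theta$.

Finally, let $\chi_1$ and $\chi_2$ be the cosine and sine of $\min((d-\rho)_+,\pi/2)$. Each $\xi_i=\chi_i\xi$ vanishes somewhere on the circle, so it can be regarded as a function on $\R$. Since $\int\xi_i^2\,dx\leq1$, the Euclidean logarithmic Sobolev inequality \cite{Gr} gives
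\[
\int(4\tau\xi_i'^2-\xi_i^2\log\xi_i^2)\,dx\geq\big(1+\tfrac12\log(4\pi\tau)\big)\int\xi_i^2\,dx.
\]
Summing over $i$ gives $\W_1\geq-(4+\log2)\,\nu_0(d\geq\rho)\geq-10\zeta$, which completes the proof.
\end{proof}

\subsection{The solution}

\begin{proof}[Proof of Theorem \ref{thm:example}]
The first step is to show that the weight $e^{2\beta d}$ moves the mass of $\nu_0$ into the wide part. Let $\rho'=(1+\sigma)\rho$. Since $4\beta-\rho'=\sigma\rho>0$,
\[
\int_{\{d\leq\rho'\}}e^{2\beta d}\,d\nu_0\leq e^{(2\beta-\rho'/2)\rho'}\int e^{\rho'd/2}\,d\nu_0\leq2e^{4\beta^2-\sigma^2\rho^2/4}.
\]
On the other hand, $x\leq d(x)$ for $x\leq4\rho$, and $2\beta\leq\rho$. So \eqref{eq:mgf} gives
\[
\int e^{2\beta d}\,d\nu_0\geq\int e^{2\beta x}\,d\tilde\nu_0-e^{-8\beta\rho}\int e^{4\beta x}\,d\tilde\nu_0\geq\tfrac12e^{4\beta^2-\sigma^2\rho^2/8}.
\]
Since $w_0\geq0$ everywhere and $w_0\geq\alpha\sigma\rho-1$ where $d\geq\rho'$, it follows that
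\begin{equation}\label{eq:cheap}
\int e^{2\beta d-2w_0}\,d\nu_0\leq\big(e^{2-2\alpha\sigma\rho}+4e^{-\sigma^2\rho^2/8}\big)\int e^{2\beta d}\,d\nu_0.
\end{equation}

Choose an eigenvalue $\mu\in[e^{\alpha\sigma\rho},2e^{\alpha\sigma\rho}]$ of $-\Delta_{g_S}$. Its eigenspace has a basis $Y_1,\dots,Y_k$ with $\sum Y_i^2=1$ and $\sum|\nabla Y_i|_{g_S}^2=\mu$, and $k\leq C(n)\mu^{m/2}$. Let $A=e^{4\beta\rho}$. By \eqref{eq:cheap}, a sufficiently fine mollification $\phi_0$ of $e^{\beta d}$ satisfies $1\leq\phi_0\leq A$ and
\[
\int(\phi_0'^2+\mu e^{-2w_0}\phi_0^2)\,d\nu_0\leq(\beta^2+1)\int\phi_0^2\,d\nu_0.
\]
Let $\phi$ solve $\square\phi=-\mu e^{-2w}\phi$ with initial value $\phi_0$. Then $0\leq\phi\leq A$, and each $u_i=\phi Y_i$ solves the heat equation. Since $\beta^2+1=\Lambda-1$, the associated quantities satisfy $\sum(\Lambda I_i-D_i)\geq\sum I_i\geq1$ at $t=0$. Hence one of these solutions, denoted $u$, has
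\begin{equation}\label{eq:start}
N(0)\leq\Lambda,\qquad I(0)\geq(k\Lambda)^{-1}.
\end{equation}

Next, $u$ decays quickly on the neck. On the cover, $2e^{t-\rho}\cosh z$ is a supersolution of the heat equation that dominates $w$ initially, and $w$ is a bounded subsolution. Therefore $w\leq3$ on $\{|z|\leq\rho\}$. On this set, $\mu e^{-2w}\geq\gamma^2$, where $\gamma=e^{-3}\sqrt\mu$. The function
\[
B=A\Big(e^{-\gamma^2t}+\frac{\cosh\gamma z}{\cosh\gamma\rho}\Big)
\]
satisfies $\square B\geq-\gamma^2B$, and $B\geq A$ on the parabolic boundary of $\{|z|\leq\rho\}$. So $\phi\leq B$ on this set. In particular, $|u|\leq Ae^{-\gamma}$ where $|z|\leq1$ and $t\geq\frac12$.

Let $b'$ be the time at which $\tau=1/\gamma$. By \eqref{eq:mgf} with $\lambda=\pm\gamma/2$, $\tilde\nu_{b'}(|z|\geq1)\leq2e^{-\gamma/4}$. Hence $I(b')\leq3A^2e^{-\gamma/4}$. Now $\gamma\geq e^{\alpha\sigma\rho/2-3}$, whereas $\log(A^2k\Lambda)=O(\rho^2)$. So \eqref{eq:start} gives
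\[
\int_0^{b'}\frac{2N}\tau\,dt=\log\frac{I(0)}{I(b')}\geq\frac\gamma5.
\]
Since $\int_0^{b'}\tau^{-1}\,dt\leq\log\gamma\leq\sqrt\Lambda$, there is $b\in(0,b']$ with
\[
N(b)\geq\frac\gamma{10\log\gamma}\geq e^{c\sqrt\Lambda},\qquad\log\frac{\tau(0)}{\tau(b)}\leq\sqrt\Lambda.
\]
Finally, Lemma \ref{lem:entropy} gives $\W(0)\geq\Theta-1$ and
\[
\W(b)-\W(0)\leq(10+4m)\gamma\zeta\leq\exp\Big(2\sqrt\Lambda-\frac{4(\Lambda-2)}{(1+2\sigma)^2}\Big)\leq e^{-(4-\eta)\Lambda}.\qedhere
\]
\end{proof}

\end{document}
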